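\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\Om}{\Omega}
\newcommand{\vfi}{\varphi}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[The least gradient problem with partial data]{Sharp boundary regularity in the least gradient problem with partial Dirichlet data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the least gradient problem in $\R^N$, $N\ge2$, with a datum prescribed on a connected part $\Gamma$ of the boundary, the rest being free. We show that solutions are continuous up to the free boundary if it is convex, or if its normal has modulus of continuity $\eta/|\log r|$ with $\eta$ small. For $N\ge3$ this fails when $\eta$ is large. We also prove a sharp weighted H\"older estimate up to the interface $\partial\Gamma$. For $C^{1,1}$ data it reads $|\nabla u|\le C/\dist(\cdot,\partial\Gamma)$. Thus $\nabla u$ belongs to weak $L^2$, and in general it does not belong to $L^2$.
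\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the least gradient problem in which only a part of the boundary carries a datum,
\begin{equation}\label{LG}
\min\Big\{\int_\Om|Du|:\ u\in BV(\Om),\ Tu=f\ \text{on }\Gamma\Big\}.
\end{equation}
The set $\Om\subset\R^N$ is a bounded Lipschitz domain, $\Gamma\subset\partial\Om$ is relatively open and $T$ is the trace operator. We write $\Upsilon=\partial\Om\setminus\Gamma$. We call $\Upsilon^\circ=\partial\Om\setminus\overline\Gamma$ the \emph{free boundary} and $\partial\Gamma=\overline\Gamma\setminus\Gamma$ the \emph{interface}, and we set $\delta(x)=\dist(x,\partial\Gamma)$.

Our starting point is the main theorem of G\'orny, Rybka and Sabra, \cite[Theorem 3.1]{GRS}. They take a strictly convex planar domain, a smooth arc $\Upsilon$, and a bounded continuous $f$ with one-sided limits at the ends of $\Gamma$, and they construct a solution $u\in C(\Om\cup\Gamma)$. They also show that $u$ need not be continuous in $\overline\Om$. We study the behavior of $u$ on the remaining set $\Upsilon$, in every dimension, and we answer the following questions.

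\smallskip\noindent
1) \emph{Is the solution continuous up to the free boundary?} By Theorem \ref{main}, it is continuous wherever $\Upsilon^\circ$ satisfies a uniform exterior ball condition, or is $C^1$ with a normal whose modulus of continuity is at most $\eta_0(N)/|\log r|$. The second class contains all $C^{1,\gamma}$ and $C^{1,\mathrm{Dini}}$ boundaries. In particular, if $\Om$ is strictly convex, $\Gamma$ is connected and $f\in C(\Gamma)\cap L^1(\Gamma)$, then $u\in C(\overline\Om\setminus\partial\Gamma)$.

\smallskip\noindent
2) \emph{How singular is the solution at the interface?} Suppose that $\Gamma$ has positive mean curvature, $\partial\Om$ is piecewise $C^2$ near $\overline\Gamma$ and $\Upsilon^\circ$ satisfies the exterior ball condition. Theorem \ref{est} gives, for $0<\alpha\le2$,
\[
|u(x)-u(y)|\le C\|f\|_{C^\alpha}\Big(\frac{|x-y|}{\delta(x)+\delta(y)}\Big)^{\alpha/2}\qquad\text{in }\overline\Om\setminus\partial\Gamma .
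\]
For $\alpha=2$ it follows that $|\nabla u|\le C/\delta$, so $\nabla u$ is in weak $L^2$. The weight can be dropped if $\Gamma$ and $\Upsilon$ meet at an acute angle.

\smallskip\noindent
3) \emph{Are these statements sharp?} They are, see Section \ref{s:ex}. For $N\ge3$, continuity fails for a free boundary whose normal has modulus $C/|\log r|$. On every domain as in 2) whose angle exceeds $\pi/2$, in particular on every smooth one, some $C^2$ datum has a solution which is discontinuous at each point of $\partial\Gamma$ and is not in $W^{1,2}$. In 2), the exponent $\alpha/2$ cannot be raised, and the exterior ball condition cannot be replaced by $C^{1,\gamma}$ regularity with $\gamma<1$. We do not find the best constant $\eta_0$, and we do not decide whether the weight is needed at a right angle.

\smallskip
For $\Gamma=\partial\Om$, existence, continuity and the exponent $\alpha/2$ are due to Sternberg, Williams and Ziemer \cite{SWZ}. G\'orny \cite{Gor} extended the theorem of \cite{GRS} to higher dimensions and to anisotropic energies. He obtained existence under a barrier condition, and continuity in $\Om\cup\Gamma$ for connected $\Gamma$ when a maximum principle for minimal surfaces is available. His examples show that connectedness is needed. Thus the part of Theorem \ref{main} which concerns $\Om\cup\Gamma$ is essentially known. Dweik \cite{Dw1,Dw2} proved uniqueness and $W^{1,p}$ estimates by optimal transport, a method specific to the plane. For a smooth planar arc, continuity on $\Upsilon^\circ$ is implicit in \cite[Lemmas 3.3 and 3.4]{GRS}, because the level lines are segments orthogonal to $\Upsilon$.

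In general the level surfaces may be singular, and we have to keep two of them apart up to the boundary. In the interior, the qualitative statement is the strict maximum principle of Simon \cite{Sim}, see also \cite{Ilm,Wic}. A free boundary version with one smooth surface is in \cite{LZ}, and a related avoidance principle for free boundary flows is in \cite{BH}. Our tool is a weighted comparison principle, Proposition \ref{comp}. It builds on the use of the distance between minimal surfaces in \cite{CC,Ilm}, on Caffarelli's neighborhoods of variable radius \cite{Caf}, and on the reflection used in the two-point computations of \cite{And,Bre}. We treat the set where the separation degenerates in the way White \cite{Whi} treats the area blow-up set.

\section{Superlevel sets and a relaxed problem}

Throughout the paper, $\Om\subset\R^N$, $N\ge2$, is a bounded simply connected Lipschitz domain, and $\Gamma$ is nonempty, relatively open and connected. The outer normal is $\nu$; conditions on $\nu(w)$ are imposed at all points $w$ where it exists. For $p\ne0$, we denote by $P_p$ the projection onto $p^\perp$ and by $\Delta_p\psi$ the trace of $D^2\psi$ over $p^\perp$. Thus $\di(\nabla\psi/|\nabla\psi|)=\Delta_{\nabla\psi}\psi/|\nabla\psi|$.

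If $S$ is compact and $\cH^{N-1}(S)=0$, there are Lipschitz functions $0\le\chi_j\le1$ which vanish near $S$, tend to $1$ off $S$ and satisfy $\int|\nabla\chi_j|\to0$. We call them \emph{cut-offs for $S$}. Standard facts on $BV$ functions can be found in \cite{AFP,Giu}.

\subsection{Minimal sets}
For $f\in L^1(\Gamma)$ and $u\in BV(\Om)$ we set
\[
J_f(u)=\int_\Om|Du|+\int_\Gamma|Tu-f|\,d\cH^{N-1}.
\]
Given a Borel set $G\subset\Gamma$, we say that $E\subset\Om$ is \emph{$G$-minimal}, or just \emph{minimal}, if $\chi_E$ minimizes $J_{\chi_G}$ in $BV(\Om)$. We say that $E$ is \emph{weakly minimal} if $\chi_E\in BV(\Om)$ and $\int_\Om|D\chi_E|\le\int_\Om|Dw|$ for all $w\in BV(\Om;[0,1])$ which equal $\chi_E$ near each point of $\Gamma$. Minimal sets are weakly minimal, and both classes are closed under complements. We put
\[
K_E=\{x\in\overline\Om:\ |E\cap B(x,r)|>0\text{ for all }r>0\},\qquad \Sigma_E=K_E\cap K_{\Om\setminus E}.
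\]
The first lemma is a version of an observation from \cite{BDG}.

\begin{lemma}\label{level}
The functional $J_f$ has a minimizer. For every minimizer $u$ and every $t\in\R$, the set $\{u>t\}$ is $\{f>t\}$-minimal and the set $\{u<t\}$ is $\{f<t\}$-minimal.
\end{lemma}

\begin{proof}
Extend $u$ outside $\Om$ by a fixed $W^{1,1}$ function with trace $f$ on $\Gamma$. Up to a constant, $J_f(u)$ is the total variation of the extension in the open set $\R^N\setminus\Upsilon$. Hence $J_f$ is lower semicontinuous in $L^1$. It is coercive, because
\begin{equation}\label{poinc}
\|u\|_{L^1(\Om)}\le C\Big(\int_\Om|Du|+\int_\Gamma|Tu|\Big).
\end{equation}
For $t<s$, split $u$ and $f$ into their parts below $t$, between $t$ and $s$, and above $s$. The energies of the three parts add up to $J_f(u)$, while $J$ is subadditive in $(f,u)$. So each part of a minimizer is a minimizer for its own datum. We normalize the middle part to take values in $[0,1]$ and let $s\downarrow t$. The statement on $\{u<t\}$ follows by changing signs.
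\end{proof}

\begin{lemma}\label{basic}
Let $E$ be weakly minimal.

{\rm(a)} Let $z\in\overline\Om\setminus\overline\Gamma$. For $x$ near $z$ and small $r$, uniformly in $E$, we have
\[
|D\chi_E|(\Om\cap B(x,r))\le Cr^{N-1},\qquad |E\cap B(x,r)|\ge cr^N\ \text{ if }x\in K_E .
\]
The constants depend only on $N$ and on the Lipschitz constant of $\partial\Om$ near $z$.

{\rm(b)} The set $\Sigma_E\cap\Om$ consists of a smooth minimal hypersurface $\reg\Sigma_E$ and a relatively closed singular set of zero $\cH^{N-2}$ measure. Moreover, $\cH^{N-1}(\Sigma_E\cap\Upsilon^\circ)=0$.

{\rm(c)} The closure of each component of $\reg\Sigma_E$ meets $\Gamma$.

{\rm(d)} If $\cH^{N-1}(\partial\Gamma)=0$, then every sequence of minimal sets has a subsequence which converges in $L^1$ to a weakly minimal set.
\end{lemma}

\begin{proof}
(a) Let $m(r)=|E\cap B(x,r)|$. Comparison with $E\setminus B(x,r)$ gives $|D\chi_E|(\Om\cap B(x,r))\le m'(r)$ for a.e.\ $r$, which proves the first bound. The relative isoperimetric inequality then gives $m^{1-1/N}\le Cm'$, which proves the second one.

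(b) The first statement is the classical interior regularity theorem, see \cite{Giu}. At a.e.\ boundary point the trace of $\chi_E$ is $0$ or $1$, so $E$ or $\Om\setminus E$ has density zero there. By (a), such a point of $\Upsilon^\circ$ is not in $\Sigma_E$.

(c) Let $M$ be a component, and let $\mu$ be the restriction of $D\chi_E$ to $M$. Away from the singular set, $\mu$ is locally either $D\chi_E$ or $0$, so it is curl free there. By (a) and (b), compact parts of the singular set can be cut off by functions with $\int|\nabla\chi|\,d|\mu|$ arbitrarily small. So $\mu$ is curl free in $\Om$. Since $\Om$ is simply connected, $\mu=Dw$ for some $w\in BV_{loc}(\Om)$. Suppose that $\overline M\cap\Gamma=\emptyset$. Then $w$ is constant near each point of $\Gamma$. As $\Gamma$ is connected, we may take all these constants to be zero. The truncation of $\chi_E-w$ to $[0,1]$ is then a competitor with total variation at most $|D\chi_E|(\Om)-\cH^{N-1}(M)$, a contradiction.

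(d) Minimal sets $E_k$ have perimeter in $\Om$ at most $\cH^{N-1}(\Gamma)$, so a subsequence converges to a set $E$. Let $w$ be a competitor for $E$. Using cut-offs for $\partial\Gamma$, we may assume that $w=\chi_E$ near $\overline\Gamma$. As in \cite{Mir}, we choose a small $r$ such that the traces of a subsequence of $\chi_{E_k}-\chi_E$ on $\Om\cap\{\dist(\cdot,\Gamma)=r\}$ tend to zero in $L^1$. We replace $\chi_{E_k}$ by $w$ in $\{\dist(\cdot,\Gamma)>r\}$, use the minimality of $E_k$ and pass to the limit.
\end{proof}

\subsection{Barriers}
In this subsection only the values of functions and fields on $\overline\Om$ matter.

\begin{lemma}\label{cal}
Let $A$ be $G$-minimal. Let $\zeta\ge0$ be Lipschitz near $K_A$ and vanish on $G\cap K_A$. If $X$ is a $C^1$ field near $K_A\cap\supp\zeta$ with $|X|\le1$, then
\[
\int_A\zeta\di X\le\int_A\big(|\nabla\zeta|-X\cdot\nabla\zeta\big)+\int_{\Upsilon\cap K_A}\zeta\,(X\cdot\nu)_+\,d\cH^{N-1}.
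\]
\end{lemma}

\begin{proof}
We may assume that $\zeta\le1$. Comparison of $\chi_A$ with $(1-\zeta)\chi_A$ gives
\[
\int_\Om\zeta\,d|D\chi_A|+\int_\Gamma\zeta\,T\chi_A\le\int_A|\nabla\zeta|.
\]
By the Gauss--Green formula, $\int_A\di(\zeta X)$ is at most the left side plus $\int_\Upsilon\zeta\,T\chi_A\,X\cdot\nu$.
\end{proof}

\begin{lemma}\label{bar}
Let $A$ and $\zeta$ be as in Lemma \ref{cal}, and let $S$ be compact with $\cH^{N-1}(S)=0$. Suppose that $\zeta$ is $C^2$ near the set $F=(K_A\cap\{\zeta>0\})\setminus S$, that $\nabla\zeta\neq0$ and $\Delta_{\nabla\zeta}\zeta>0$ on $F$, and that $\nabla\zeta\cdot\nu\le0$ a.e.\ on $F\cap\Upsilon$. Then $\zeta=0$ on $K_A$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{cal} to $\chi_j(\zeta-\e)_+$ and $X=\nabla\zeta/|\nabla\zeta|$, where $\chi_j$ are cut-offs for $S$. The right side is at most $C\int|\nabla\chi_j|$, and $\di X>0$ on $F$. Hence $|A\cap\{\zeta>\e\}|=0$ for all $\e>0$.
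\end{proof}

We say that a vector $\xi$ \emph{points inward} at $y\in\overline\Om$ if $\xi\cdot\nu(w)\le-c<0$ for all $w\in\Upsilon^\circ$ near $y$. This is no restriction when $y\in\Om\cup\Gamma$.

\begin{corollary}\label{visc}
Let $E$ be minimal and $\psi\in C^2$. Suppose that $\psi|_{K_E}$ has a local maximum at $y\notin\overline\Gamma$, and that $\nabla\psi(y)\ne0$ points inward at $y$. Then $\Delta_{\nabla\psi}\psi(y)\le0$.
\end{corollary}

\begin{proof}
Otherwise, take $\zeta=(\psi-\psi(y)-|\cdot-y|^4+\e)_+$ in a small ball around $y$, and $\zeta=0$ outside it. For small $\e>0$ this contradicts Lemma \ref{bar}.
\end{proof}

\section{A comparison between two minimal sets}

\subsection{The two-point estimate}
Let $A$ and $E$ be disjoint minimal sets and let $V\subset\R^N$ be bounded and open. A \emph{weight} is a continuous function $\vfi_t(x)\ge0$ of $(x,t)\in\R^N\times[0,t_0]$ with the following properties: $\vfi_0=0$; each $\vfi_t$ is $\frac1{10}$-Lipschitz; on the set $\{\vfi>0\}$ it is $C^2$ in $(x,t)$ and $\partial_t\vfi>0$. In the applications we define $\vfi$ only near $\overline V$ and take $t_0$ small. It is then understood that $\vfi$ is multiplied by a smooth cut-off function equal to $1$ near $\overline V$.

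A pair $(x,y)\in(K_A\cap\overline V)\times K_E$ is \emph{close} if $0<|x-y|^2\le\vfi_{t_0}(x)\vfi_{t_0}(y)$. For such a pair there is exactly one $t\in(0,t_0]$ with $|x-y|^2=\vfi_t(x)\vfi_t(y)$. We write $\vfi=\vfi_t$ for this $t$, and
\[
d=|x-y|,\quad e=\frac{x-y}{d},\quad p=e-\frac{d\,\nabla\vfi(x)}{2\vfi(x)},\quad q=e+\frac{d\,\nabla\vfi(y)}{2\vfi(y)} .
\]
Both $\vfi(x)$ and $\vfi(y)$ lie in $[0.9d,1.1d]$. So $\vfi>0$ on the segment $[x,y]$, and $|p-e|,|q-e|\le1/18$. Finally, we set
\begin{equation}\label{defect}
\cD\vfi=\big[\vfi(x)-\vfi(y)-\nabla\vfi(y)\cdot(x-y)\big]e-\frac d2\big(\nabla\vfi(x)-\nabla\vfi(y)\big).
\end{equation}
This expression is linear in $\vfi$, and $|\cD\vfi|\le d^2\max_{[x,y]}|D^2\vfi|$.

\begin{proposition}\label{comp}
Suppose that $Z=K_A\cap K_E\cap\overline V$ has zero $\cH^{N-1}$ measure, and that every close pair satisfies:
\begin{itemize}
\item[(i)] $x\in V$ and $x,y\notin\overline\Gamma$;
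\item[(ii)] $-p$ points inward at $x$, and $q$ points inward at $y$;
\item[(iii)] $\Delta_p\vfi(x)>20\,d^{-3}|\cD\vfi|^2$ and $\Delta_q\vfi(y)\ge0$.
\end{itemize}
Then $|x-y|^2\ge\vfi_{t_0}(x)\vfi_{t_0}(y)$ for all $x\in K_A\cap V$ and $y\in K_E$.
\end{proposition}

The hypotheses (i)--(iii) involve only pairs with $x\ne y$, while the conclusion also covers $x=y$.

\begin{proof}
{\it Step 1.} For $x\ne y$, let $\Theta(x,y)$ be the solution $t\in(0,t_0]$ of
\[
\Lambda_t(x,y):=2\log|x-y|-\log\vfi_t(x)-\log\vfi_t(y)=0,
\]
and let $\Theta=t_0$ if there is none. This function is continuous off the diagonal, and it is $C^2$ where $\Theta<t_0$. There, with $\lambda=-\partial_t\Lambda>0$,
\[
\nabla_x\Theta=\frac{2p}{\lambda d},\qquad\nabla_y\Theta=-\frac{2q}{\lambda d}.
\]
For $x\notin K_E$ we put $v(x)=\min_{y\in K_E}\Theta(x,y)$. On the open set $\{v<t_0\}$, the function $v$ is locally a minimum of a compact family of $C^2$ functions with nonzero gradients. So it is locally semiconcave, and $|\nabla v|$ is locally bounded away from zero. By Alexandrov's theorem, $v$ is twice differentiable a.e.\ in this set.

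{\it Step 2.} We claim that
\begin{equation}\label{super}
\Delta_{\nabla v}v(x)<0
\end{equation}
at every $x\in K_A\cap V\cap\{v<t_0\}$ where $v$ is twice differentiable. Let $y$ realize the minimum, so that $(x,y)$ is close and $\nabla v(x)=\nabla_x\Theta$. Let $R=I-2e\otimes e$. Take $\xi'\perp p$ and $\xi\perp q$. These conditions mean that
\[
\xi'\cdot\nabla\log\vfi(x)=\frac2d\,e\cdot\xi',\qquad \xi\cdot\nabla\log\vfi(y)=-\frac2d\,e\cdot\xi .
\]
The first derivative of $\Theta$ in the direction $(\xi',\xi)$ vanishes. Hence its second derivative $\Theta''$ in this direction satisfies
\begin{align*}
\lambda\Theta''=\Lambda''&=\frac2{d^2}\Big(|\xi'-\xi|^2-2\big(e\cdot(\xi'-\xi)\big)^2+2(e\cdot\xi')^2+2(e\cdot\xi)^2\Big)\\
&\qquad-\frac{D^2\vfi(x)(\xi',\xi')}{\vfi(x)}-\frac{D^2\vfi(y)(\xi,\xi)}{\vfi(y)}.
\end{align*}
The large bracket equals $|\xi'-R\xi|^2$.

Write $\hat p=p/|p|$ and $\hat q=q/|q|$. Let $U$ be the plane rotation which takes $-R\hat q$ to $\hat p$. Let $(\xi_i)$ be an orthonormal basis of $q^\perp$. Then $\xi_i'=UR\xi_i$ form an orthonormal basis of $p^\perp$, and $\sum_i|\xi'_i-R\xi_i|^2=|\hat p+R\hat q|^2$. A direct computation gives $\vfi(x)p+\vfi(y)Rq=\cD\vfi$, so
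\[
|\hat p+R\hat q|\le\frac{2|\cD\vfi|}{\vfi(x)|p|}\le\frac{3|\cD\vfi|}{d}.
\]
Summing over the directions $(\xi_i',\xi_i)$ and using (iii), we get
\begin{equation}\label{sum}
\lambda\sum_i\Theta_i''\le\frac{18|\cD\vfi|^2}{d^4}-\frac{\Delta_p\vfi(x)}{1.1\,d}<0.
\end{equation}

Let $\tilde v$ be the second order Taylor polynomial of $v$ at $x$, minus $\frac\e2|\cdot-x|^2$. For $y'$ near $y$ we set
\[
x'=x+UR(y'-y),\qquad\psi(y')=\tilde v(x')-\Theta(x',y').
\]
If $y'\in K_E$, then $\tilde v(x')\le v(x')\le\Theta(x',y')$. So $\psi|_{K_E}$ has a local maximum at $y$. Also $\nabla\psi(y)=-\nabla_y\Theta$ is a positive multiple of $q$. By (i), (ii) and Corollary \ref{visc},
\[
0\ge\Delta_q\psi(y)=\Delta_pv(x)-(N-1)\e-\sum_i\Theta''_i .
\]
We let $\e\to0$, and \eqref{super} follows from \eqref{sum}.

{\it Step 3.} Fix $t_1<t_0$ and cut-offs $\chi_j$ for $Z$. Let $\zeta_j=\chi_j(t_1-v)_+$ in $V\setminus K_E$, and $\zeta_j=0$ elsewhere. Every point of $K_A\cap\supp\zeta_j$ has $v\le t_1$ and is the first member of a close pair. By (i), it lies in $V\setminus\overline\Gamma$. Thus $\zeta_j$ is admissible in Lemma \ref{cal}.

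Keep $j$ fixed, and choose $c>0$ with $|\nabla v|>c$ a.e.\ near $K_A\cap\supp\zeta_j$. Let $\Psi$ be a smooth convex radial function with $\Psi(\xi)=|\xi|$ for $|\xi|\ge c$. Let $v_k$ be mollifications of $v$, and $X_k=-\nabla\Psi(\nabla v_k)$. Since $D^2v_k\le CI$, we have $\di X_k\ge-C$. Almost everywhere,
\[
X_k\to-\frac{\nabla v}{|\nabla v|},\qquad\di X_k\to-\frac{\Delta_{\nabla v}v}{|\nabla v|}.
\]
At a point $x\in\Upsilon\cap K_A\cap\supp\zeta_j$, each limit point of $\nabla v_k(x)$ is a convex combination of vectors $\nabla_x\Theta(x,y)$ with minimizing $y$. By (ii), $X_k(x)\cdot\nu(x)\le0$ for large $k$. Lemma \ref{cal}, Fatou's lemma and dominated convergence now give
\[
\int_A\zeta_j\,\frac{-\Delta_{\nabla v}v}{|\nabla v|}\le\int_A\Big(|\nabla\zeta_j|+\frac{\nabla v}{|\nabla v|}\cdot\nabla\zeta_j\Big)\le2t_1\int|\nabla\chi_j| .
\]
We let $j\to\infty$ and then $t_1\to t_0$. By \eqref{super}, the set $A\cap V\cap\{v<t_0\}$ is null.

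If the conclusion failed for $(x,y)$, it would fail for $(x',y)$ with any $x'$ near $x$. Since $|Z|=0$, we would have $v<t_0$ a.e.\ in $A$ near $x$. This contradicts $x\in K_A$.
\end{proof}

\subsection{The set where the separation degenerates}
We say that the \emph{exterior ball condition} holds at $z\in\overline\Om$ if there is $\kappa\ge0$ such that
\begin{equation}\tag{E}\label{E}
(x-w)\cdot\nu(w)\le\kappa|x-w|^2\qquad\text{for all }x\in\overline\Om\text{ and }w\in\Upsilon^\circ\text{ near }z.
\end{equation}
It is void for $z\in\Om\cup\Gamma$, and it holds if $\Om$ is convex or $C^{1,1}$ near $z$.

Let $A_k,E_k$ be a sequence of pairs of disjoint minimal sets, and let $\lambda_k\in(0,1]$. We define a closed set $Y\subset\overline\Om$ as follows: $z\notin Y$ if and only if there are $r,c>0$ such that
\[
\dist\big(K_{A_k}\cap B(z,r),K_{E_k}\big)\ge c\lambda_k\qquad\text{for all large }k.
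\]
For a constant sequence with $\lambda_k=1$, we have $Y=K_A\cap K_E$.

\begin{lemma}\label{Y}
Let $z\in Y$ satisfy \eqref{E}. Suppose that in a ball around $z$ the sets $K_{A_k}\cap K_{E_k}$ are $\cH^{N-1}$-null. Suppose also that $|x-y|\ge c_0\lambda_k$, with a fixed $c_0>0$, whenever $x\in K_{A_k}$ and $y\in K_{E_k}$ lie in this ball and one of them is in $\overline\Gamma$.

{\rm(a)} If $h\in C^2$, $h|_Y$ has a local maximum at $z$, and $\nabla h(z)\neq0$ points inward at $z$, then $\Delta_{\nabla h}h(z)\le0$.

{\rm(b)} If $z\notin\overline\Gamma$, then $\cH^{N-1}(Y\cap B(z,r))>0$ for all $r>0$.
\end{lemma}

\begin{proof}
(a) Suppose that $\Delta_{\nabla h}h(z)>0$. We make the maximum strict by subtracting $|\cdot-z|^4$. Let $V$ be a small ball around $z$. After adding a constant we have $h(z)>0$, $h<0$ on $Y\cap\partial V$, and $|h|$ is as small as we like near $\overline V$. For all $n\ne0$ we have $\Delta_nh\ge c-C|P_n\nabla h|$ near $z$. Therefore, where $h>0$,
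\[
\Delta_n(h^2)=2h\Delta_nh+2|P_n\nabla h|^2\ge2ch-C^2h^2\ge ch .
\]
We apply Proposition \ref{comp} to $A_k,E_k$ with $\vfi_t=th_+^2$ and $t_0=\theta\lambda_k$. Here $\theta$ is small and independent of $k$, and $k$ is large.

A close pair has $h(x),h(y)>0$ and $d\le C\theta\lambda_k$. The compact set $\partial V\cap\{h\ge0\}$ misses $Y$, so (i) follows from the definition of $Y$ and the hypothesis on $\overline\Gamma$. Next, $d\le2th(y)^2$. By \eqref{E},
\[
\limsup_{\Upsilon^\circ\ni w\to y}q\cdot\nu(w)\le\kappa d-c\,th(y)<0 ,
\]
and the same bound holds at $w=y$. The argument for $-p$ is identical, so (ii) holds. Finally, $20d^{-3}|\cD\vfi|^2\le Ct^2d\le Ct^3h(x)^2<c\,th(x)$, which gives (iii). Since $h(z)>0$, the proposition shows that $z\notin Y$, a contradiction.

(b) Note that (a) applies at all points of $Y$ near $z$. Suppose that $\cH^{N-1}(Y\cap B(z,3r))=0$ for a small $r$. Since $\Om$ is Lipschitz, there is a ball $B'\subset\Om\cap B(z,r)$ at distance at least $\theta r$ from $\partial\Om$, with $\theta\in(0,1)$ independent of $r$. Let $a\in B'$ and $w\in\partial\Om\cap B(z,3r)$. Condition \eqref{E} for the point $a+\theta r\nu(w)$ gives
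\begin{equation}\label{inw}
(a-w)\cdot\nu(w)\le25\kappa r^2-\theta r\le-\theta r/2 .
\end{equation}

Consider the convex function $F(a)=\max_{x\in Y}(x\cdot a-|x|^2/2)$. Where it is differentiable, $\nabla F(a)$ is the point of $Y$ nearest to $a$. For $a\in B'$ this point lies in $B(z,2r)$. If an $(N-1)$-minor of $D^2F$ were nonzero on a subset of $B'$ of positive measure, Fubini's theorem and the area formula would show that a coordinate projection of $Y\cap B(z,2r)$ has positive $\cH^{N-1}$ measure. Hence there is $a\in B'\setminus Y$ at which $F$ is twice differentiable and $\dim\ker D^2F(a)\ge2$.

Let $y=\nabla F(a)$, and let $\xi$ be a unit vector in this kernel, orthogonal to $a-y$. For $x\in Y$,
\[
x\cdot a-\tfrac12|x|^2+t(x-y)\cdot\xi\le F(a+t\xi)-t\,y\cdot\xi=F(a)+o(t^2).
\]
Taking $t=N(x-y)\cdot\xi$, we see that
\[
h(x)=x\cdot a-\tfrac12|x|^2+\tfrac N2\big((x-y)\cdot\xi\big)^2
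\]
has a local maximum on $Y$ at $y$. By \eqref{inw}, $\nabla h(y)=a-y$ points inward. But $\Delta_{\nabla h}h(y)=1$, contrary to (a).
\end{proof}

\section{Analysis of solutions at the free boundary}

We write $L(r)=\log(1/r)$. A point $z\in\Upsilon^\circ$ satisfies condition \eqref{L} with constant $\eta$ if, in suitable Cartesian coordinates centered at $z$, the domain is locally $\{x_N>g(x')\}$, where $g\in C^1$, $\nabla g(0)=0$ and
\begin{equation}\tag{L}\label{L}
|\nabla g(a)-\nabla g(b)|\le\frac{\eta}{L(|a-b|)}\qquad\text{for }a,b\text{ near }0.
\end{equation}
Here is our first main result.

\begin{theorem}\label{main}
For every $N\ge2$ there is $\eta_0(N)>0$ with the following property. Let $\Om\subset\R^N$ be a bounded simply connected Lipschitz domain, and let $\Gamma\subset\partial\Om$ be nonempty, relatively open and connected. Suppose that, near each point of $\Gamma$, the domain is strictly convex or has a $C^2$ boundary with positive mean curvature. Let $f\in C(\Gamma)\cap L^1(\Gamma)$.

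Then \eqref{LG} has a solution. Every solution equals $f$ on $\Gamma$ and is continuous in $\Om\cup\Gamma\cup\Upsilon_*$, where $\Upsilon_*$ is the set of points of $\Upsilon^\circ$ which satisfy \eqref{E}, or satisfy \eqref{L} with $\eta\le\eta_0$. In particular, if $\Om$ is strictly convex, then $u\in C(\overline\Om\setminus\partial\Gamma)$.
\end{theorem}

The proof rests on a strict maximum principle which holds up to the free boundary.

\begin{proposition}\label{smp}
Let $A,E$ be disjoint minimal sets and $Z=K_A\cap K_E$. If $z\in Z\cap(\Om\cup\Upsilon_*)$, then $\cH^{N-1}(Z\cap B(z,r))>0$ for all $r>0$.
\end{proposition}

\begin{proof}
If $z\in\Om$ or $z$ satisfies \eqref{E}, this is Lemma \ref{Y}(b) for a constant sequence. So let $z=0$ satisfy \eqref{L}, and suppose that $Z$ is null near $0$. By the interior case, $Z\cap\Om$ is empty near $0$.

We need a weight which grows almost linearly away from $\partial\Om$. The difficulty is that its Hessian must have positive trace on horizontal hyperplanes too. We obtain this by putting the negative part of the trace into holes which contain no close pairs. Below, $c$ and $C$ depend only on $N$, and $o(1)$ refers to $x\to0$.

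{\it Step 1. Holes.} Let $\ell(x)=x_N-g(x')$ and $Q(a,r)=\{|x'-a|<r,\ 0\le\ell(x)<r\}$. We call $Q(a,r)$ a \emph{hole} if it misses $K_E$ or $K_{\Om\setminus E}$. A hole cannot meet both $K_A$ and $K_E$. We claim that there is $M=M(N)$ such that, for $a_0$ near $0$ and small $r$, some $Q(a,10r)$ with $|a-a_0|\le Mr$ is a hole.

Suppose that there is no such hole. Let $|a-a_0|\le Mr$ and $100r\le\rho\le Mr$. By Lemma \ref{basic}(a), both $E$ and $\Om\setminus E$ have measure at least $c\rho^N$ in $Q(a,\rho)$. The same is true in $Q(a,\rho)\cap\{\ell>\theta\rho\}$ for a small $\theta=\theta(N)$. By the relative isoperimetric inequality, $E$ has perimeter at least $c\rho^{N-1}$ in the latter set. We sum over $c(Mr/\rho)^{N-1}$ disjoint cylinders, and then over $\rho=100r\theta^{-i}$, $i=0,1,\dots$ The perimeter of $E$ in $\Om\cap Q(a_0,2Mr)$ is thus at least $c(Mr)^{N-1}\log(M/100)$. For large $M$ this contradicts Lemma \ref{basic}(a).

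For large $j$, let $\mathcal C_j$ be a maximal $2^{-j}$-separated set of points $a$ near $0$ for which $Q(a,10\cdot2^{-j})$ is a hole. Every point near $0\in\R^{N-1}$ lies within $(M+1)2^{-j}$ of $\mathcal C_j$.

{\it Step 2. An auxiliary function.} We use the regularized distance $s$ of \cite{Lie}. It is defined in $\Om$ near $0$ by $x_N=s+g_s(x')$, where $g_s$ is the mollification of $g$ at scale $s$. By \eqref{L}, the second derivatives of $g_s(x')$ in $(x',s)$ are bounded by $C\eta/(sL(s))$. Hence $s$ is smooth and, with $L=L(s)$,
\[
s=(1+o(1))\ell,\qquad\nabla s=e_N+o(1),\qquad|D^2s|\le\frac{C\eta}{sL}.
\]

Let $\beta(\xi)=((M+2)^2-|\xi|^2)_+^k$ on $\R^{N-1}$. We take $k\ge3$ so large that $\Delta\beta\ge0$ for $|\xi|\ge1$ and $\Delta\beta>0$ for $1\le|\xi|\le M+1$. Let $0\le\chi\in C_c^\infty(\frac14,2)$ be equal to $1$ on $[\frac12,1]$. We define
\[
b(x)=\sum_j\frac1j\,\chi(2^js(x))\sum_{a\in\mathcal C_j}\beta\big(2^j(x'-a)\big).
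\]
At each point at most $C$ terms are nonzero, and in these terms $j$ is comparable to $L$. So
\[
|b|+s|\nabla b|+s^2|D^2b|\le C/L .
\]
We call $x$ \emph{bad} if $\frac14<2^js(x)<2$ and $|x'-a|<2^{-j}$ for some $j$ and some $a\in\mathcal C_j$. The terms of $\Delta_{e_N}b$ in which $\chi$ is differentiated are $o(1)/(s^2L)$. If $x$ is not bad, the other terms are nonnegative, and by Step 1 one of them is at least $c/(s^2L)$. Thus $\Delta_{e_N}b\ge c/(s^2L)$ at all points near $0$ which are not bad.

We put
\[
H=F(s)(1+\e b),\qquad F(s)=sL^{-1/4},\qquad m=s^{-1}L^{-5/4},
\]
and $H=0$ outside $\Om$. Since $F'=(1+o(1))L^{-1/4}$ and $F''=(\frac14+o(1))m$, we have
\begin{equation}\label{H1}
0\le H\le\min\{s,\ell\},\qquad\nabla H=L^{-1/4}(e_N+o(1)),\qquad|D^2H|\le Cm
\end{equation}
in $\Om$ near $0$. More precisely,
\[
D^2H=(1+\e b)\big(F''\nabla s\otimes\nabla s+F'D^2s\big)+\e F'(\nabla s\otimes\nabla b+\nabla b\otimes\nabla s)+\e FD^2b .
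\]
Let $n\neq0$ and $\omega=|P_ne_N|$. Then $|\Delta_nb-\Delta_{e_N}b|\le C\omega|D^2b|$. So, at points which are not bad,
\[
\Delta_nH\ge m\Big(\frac{\omega^2}4-C\eta+\e(c-C\omega)-o(1)\Big)\ge m\big(c\e-C^2\e^2-C\eta-o(1)\big).
\]
We fix $\e=\e(N)$ small, and then $\eta_0(N)$ small. Since $m\to\infty$ as $s\to0$, there is $\rho>0$ such that all the above estimates hold in $B(0,4\rho)$, the set $Z\cap\Om$ misses this ball, and
\begin{equation}\label{H2}
\Delta_nH-2N\ge cm\qquad\text{for all }n\ne0,\text{ at points of }\Om\cap B(0,4\rho)\text{ which are not bad.}
\end{equation}

{\it Step 3. Comparison.} We apply Proposition \ref{comp} with $V=B(0,\rho)$, a small $t_0$, and
\[
\vfi_t(x)=L(t)^{-1/2}\big(H(x+te_N)-|x'|^2\big)_+,\qquad\vfi_0=0 .
\]
By \eqref{H1} this is a weight. Let $(x,y)$ be a close pair and $s_0=s(x+te_N)$. Then $d\le2L(t)^{-1/2}s_0$, so $0.9s_0\le s\le1.1s_0$ on $[x,y]+te_N$.

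We have $|x'|^2<\ell(x)+t$. So if $x\in\partial V$, then $x$ lies in a fixed compact subset of $\Om\cap B(0,4\rho)$. There $K_A$ keeps a positive distance from $K_E$, and this is impossible for small $t_0$. Hence (i) holds.

Suppose that $y\in\partial\Om$. Then $\ell(y+te_N)=t$, $|y'|^2<t$ and $d\le t$. Condition \eqref{L} gives $e\cdot\nu(y)\le\eta/L(t)$. By \eqref{H1},
\[
q\cdot\nu(y)\le\frac\eta{L(t)}-L(t)^{-1/2}\big(cL(t)^{-1/4}-C\sqrt t\big)<0 .
\]
As $\nu$ is continuous, $q$ points inward. The same computation applies to $-p$, so (ii) holds.

If $x+te_N$ or $y+te_N$ were bad, both $x$ and $y$ would lie in the corresponding hole $Q(a,10\cdot2^{-j})$, which is impossible. Let $m_0$ be the value of $m$ at $s_0$. By \eqref{H2}, both $\Delta_p\vfi(x)$ and $\Delta_q\vfi(y)$ are at least $cL(t)^{-1/2}m_0$. On the other hand, $s_0m_0\le1$, so
\[
20d^{-3}|\cD\vfi|^2\le CdL(t)^{-1}m_0^2\le CL(t)^{-3/2}m_0 .
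\]
This gives (iii) for small $t_0$. The conclusion of Proposition \ref{comp} for $x=y=0$ contradicts $\vfi_{t_0}(0)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u$ minimize $J_f$. Take $z\in\Gamma$, $t>f(z)$ and a small ball $B$ around $z$ with $\overline B\cap\partial\Om\subset\Gamma\cap\{f<t\}$. In the strictly convex case, let $\psi=l+\e(1+|x-z|^2)$, where $l$ is affine, $l(z)=0$ and $l<0$ on $\overline\Om\cap\overline B\setminus\{z\}$. In the other case, let $\psi=\e-\sigma-\kappa|x-z|^2$, where $\sigma$ is the signed distance to $\partial\Om$, positive inside, and $\kappa>0$ is small. For small $\e>0$ we have $\psi(z)>0$, $\psi<0$ on $\overline\Om\cap\partial B$, and $\nabla\psi\ne0$, $\Delta_{\nabla\psi}\psi>0$ in $B$. By Lemmas \ref{level} and \ref{bar}, $u\le t$ near $z$. The lower bound is symmetric, so the essential limit of $u$ at $z$ is $f(z)$. Hence $Tu=f$ on $\Gamma$, and the solutions of \eqref{LG} are exactly the minimizers of $J_f$.

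Let $s<t$, $A=\{u<s\}$, $E=\{u>t\}$ and $Z=K_A\cap K_E\subset\Sigma_A\cap\Sigma_E$. We have just seen that $Z\cap\Gamma=\emptyset$. Suppose that $Z$ contains a point which is regular for both surfaces, and let $M$ be the component of $\reg\Sigma_E$ through it. Let $M'$ be $M$ with the singular set of $\Sigma_A$ removed. The removed set is closed and $\cH^{N-2}$-null, so $M'$ is connected and dense in $M$. By Hopf's maximum principle, $Z\cap M'$ is open in $M'$, and it is also closed in $M'$. So $\overline M\subset Z$, and Lemma \ref{basic}(c) contradicts $Z\cap\Gamma=\emptyset$.

By Lemma \ref{basic}(b), it follows that $\cH^{N-1}(Z\setminus\partial\Gamma)=0$. Proposition \ref{smp} now shows that $Z$ misses $\Om\cup\Upsilon_*$. Since $s<t$ were arbitrary, the upper and lower essential limits of $u$ agree at every point of $\Om\cup\Upsilon_*$. They are finite by Lemma \ref{basic}(a), because $|\{|u|>t\}|\to0$ as $t\to\infty$. These limits define the continuous representative of $u$.
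\end{proof}

\section{The least gradient problem near the interface}

In this section we add the following assumption.

\smallskip\noindent
(H) \emph{The set $\overline\Gamma$ is a $C^2$ hypersurface with boundary $\partial\Gamma\neq\emptyset$ and with positive mean curvature. Near $\partial\Gamma$, the set $\Upsilon$ is also a $C^2$ hypersurface with boundary $\partial\Gamma$. Every point of $\Upsilon^\circ$ satisfies \eqref{E}.}

\smallskip\noindent
The two pieces meet at an interior angle $\vartheta:\partial\Gamma\to(0,2\pi)$, which equals $\pi$ where $\partial\Om$ is smooth. We denote by $\|f\|_\alpha$ the norm of $C^{0,\alpha}(\overline\Gamma)$ if $0<\alpha\le1$, and the norm of $C^{1,\alpha-1}(\overline\Gamma)$ if $1<\alpha\le2$.

\begin{theorem}\label{est}
Let $\Om$ and $\Gamma$ be as in Theorem \ref{main}, assume {\rm(H)}, and let $0<\alpha\le2$. There is $C=C(\Om,\Gamma,\alpha)$ such that every solution of \eqref{LG} satisfies
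\begin{equation}\label{holder}
|u(x)-u(y)|\le C\|f\|_\alpha\Big(\frac{|x-y|}{\delta(x)+\delta(y)}\Big)^{\alpha/2},\qquad x,y\in\overline\Om\setminus\partial\Gamma .
\end{equation}
In particular, if $f\in C^{1,1}(\overline\Gamma)$, then
\begin{equation}\label{weak}
|\nabla u|\le\frac{C\|f\|_2}{\delta},\qquad|\{|\nabla u|>k\}|\le\frac{C\|f\|_2^2}{k^2}\quad\text{for }k>0,
\end{equation}
and $u\in W^{1,p}(\Om)$ for all $p<2$. If $\vartheta<\pi/2$ on $\partial\Gamma$, then \eqref{holder} holds with $\delta(x)+\delta(y)$ replaced by $1$.
\end{theorem}

Before the proof we fix two auxiliary functions. Let $\mu_\Gamma$ and $\mu_\Upsilon$ be the unit conormals along $\partial\Gamma$ which point into $\Gamma$ and $\Upsilon$. Charts which straighten $\partial\Gamma$ and a partition of unity give a $C^2$ function $\tau$ vanishing on $\partial\Gamma$, with $\nabla\tau\cdot\mu_\Gamma>0>\nabla\tau\cdot\mu_\Upsilon$. We extend it to $\R^N$ and normalize it so that
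\[
\tau\ge c\delta\ \text{ on }\Gamma,\qquad\tau\le0\ \text{ on }\Upsilon,\qquad|\tau|,|\nabla\tau|,|D^2\tau|\le1 .
\]
Next, we prolong $\overline\Gamma$ slightly as a $C^2$ hypersurface. Let $\sigma$ be the signed distance to it, positive on the side of $\Om$. We have $\tau\le0$ on the added part. Hence, if a small ball meets $\Gamma$ and lies in $\{\tau>0\}$, then $\sigma\ge0$ on its intersection with $\overline\Om$.

\subsection{Proof of Theorem \ref{est}}
Multiplying $f$ by a constant, we may assume that $|f|\le1$, and that for each $z\in\overline\Gamma$ there is a vector $l_z$ with
\[
|l_z|\le1,\qquad|f(x)-f(z)-l_z\cdot(x-z)|\le|x-z|^\alpha\quad\text{on }\Gamma .
\]
Then $|u|\le1$, because a $\emptyset$-minimal set is null. For $s\in\R$ and $0<\gamma\le1$ we set
\[
A=\{u<s\},\qquad E=\{u>s+5\gamma\},\qquad\lambda=\gamma^{2/\alpha}\le\gamma .
\]
We shall prove that
\begin{equation}\label{sep}
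|x-y|\ge c\lambda\,\delta(x)\qquad\text{for all }x\in K_A,\ y\in K_E,
\end{equation}
and that $|x-y|\ge c\lambda$ in the acute case. Here $c$ depends only on $\Om$, $\Gamma$ and $\alpha$.

This implies the theorem. Indeed, if $u(y)-u(x)=6\gamma>0$, we take $s=u(x)+\gamma/2$. Then $x\in K_A$ and $y\in K_E$ by Theorem \ref{main}, and \eqref{holder} follows since $\delta(y)\le\delta(x)+|x-y|$. The bounds \eqref{weak} follow from $|\{\delta<r\}|\le Cr^2$.

\smallskip
{\it Step 1. Pairs with a point on $\Gamma$.} We show that, for $z\in\Gamma$,
\begin{equation}\label{onG}
|u-f(z)|\le2\gamma\qquad\text{in }\Om\cap B(z,c\lambda\delta(z)).
\end{equation}
Such a ball cannot meet both $K_A$ and $K_E$.

Fix $\kappa>0$, small compared with the mean curvature of $\overline\Gamma$, and then $\theta>0$, small compared with $\kappa$. Let $r=\tau(z)$. We put
\[
Q(x)=\theta\lambda\big(r+b\cdot(x-z)\big)-\kappa|x-z|^2,\qquad
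b=\begin{cases}-r\,l_z/\gamma&\text{if }r\ge\gamma,\\ \nabla\tau(z)&\text{if }r<\gamma.\end{cases}
\]
The set $B=\{Q>0\}$ is a ball, on which $|x-z|\le\theta\lambda|b|/\kappa+\sqrt{\theta\lambda r/\kappa}$. We check that
\begin{equation}\label{lens}
\tau>0\ \text{ in }B,\qquad f\le f(z)+2\gamma\ \text{ on }B\cap\Gamma .
\end{equation}

Let $r\ge\gamma$. Then $|x-z|\le r/2$ in $B$, so $\tau>0$ there. The inequality $Q>0$ gives
\[
l_z\cdot(x-z)+\frac\gamma\lambda|x-z|^2<\gamma .
\]
Considering the cases $|x-z|^2\le\lambda$ and $|x-z|^2>\lambda$, we also see that $|x-z|^\alpha\le\gamma+\frac\gamma\lambda|x-z|^2$. This proves \eqref{lens}.

Let $r<\gamma$. Then $Q>0$ gives $r+\nabla\tau(z)\cdot(x-z)>|x-z|^2$, so $\tau(x)>0$. Also $|x-z|\le\sqrt{\lambda\gamma}\le\min\{\gamma,\gamma^{1/\alpha}\}$. Again \eqref{lens} holds.

In both cases the radius of $B$ and $\sup_B|\nabla Q|$ tend to zero with $\theta$. So $\psi=Q-\sigma$ satisfies $\nabla\psi\neq0$ and $\Delta_{\nabla\psi}\psi>0$ in $B$, and $\sigma\ge0$ in $\overline\Om\cap B$. We apply Lemma \ref{bar} to $\{u>f(z)+2\gamma\}$, with $\zeta=\psi_+$ in $\overline\Om\cap B$ and $\zeta=0$ in $\overline\Om\setminus B$. Since $Q$ and $\psi$ are positive in $B(z,\theta\lambda r/3)$, we obtain the upper bound in \eqref{onG}. The lower bound is symmetric.

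In the acute case we take any $z\in\overline\Gamma$ and use the first choice of $b$, with $r=1$. The ball $B$ may now meet $\Upsilon$. However, $\sigma\ge0$ still holds in $\overline\Om\cap B$, and $\nabla\psi\cdot\nu$ is close to $-\cos\vartheta<0$ on $\Upsilon^\circ\cap B$. So Lemma \ref{bar} applies, and \eqref{onG} holds in $\Om\cap B(z,c\lambda)$.

\smallskip
{\it Step 2. Pairs away from the interface.} We claim that for every $\delta_0>0$ there is $c>0$ such that $|x-y|\ge c\lambda$ for $x\in K_A$ with $\delta(x)\ge\delta_0$ and $y\in K_E$.

Otherwise there are normalized data, solutions and levels for which the corresponding sequence $A_k,E_k,\lambda_k$ has $Y\not\subset\partial\Gamma$. By Lemma \ref{basic}(d), we may choose it so that $E_k$ converges to a weakly minimal set $E_\infty$. By Lemma \ref{basic}(a), $Y\setminus\overline\Gamma\subset\Sigma_{E_\infty}$. Theorem \ref{main} gives $K_{A_k}\cap K_{E_k}\subset\partial\Gamma$. Together with Step 1, this shows that Lemma \ref{Y} applies at each point of $Y\setminus\partial\Gamma$. Part (a) of that lemma, with $h=-\sigma$, yields $Y\cap\Gamma=\emptyset$.

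Let $M$ be a component of $\reg\Sigma_{E_\infty}$. By Lemma \ref{basic}(c), $M\not\subset Y$. Suppose that $M$ meets $Y$. Then a small geodesic ball in $M\setminus Y$ touches $Y$ at a point $z\in M$. Hopf's barrier for this ball is a smooth function $h_0$ on $M$ near $z$, with $h_0(z)=0$, $h_0\le0$ on $Y$ and $\Delta_Mh_0(z)>0$, where $\Delta_M$ is the Laplace--Beltrami operator. We extend $h_0$ to be constant along the normals. Let $\sigma_M$ be a signed distance to $M$, and $h=\sigma_M+\e h_0$. The matrix $D^2\sigma_M(z)$ is trace free and annihilates the normal. Hence
\[
\Delta_{\nabla h}h(z)=\e\Delta_Mh_0(z)+O(\e^2)>0
\]
for small $\e>0$. This contradicts Lemma \ref{Y}(a).

Thus $Y$ misses $\reg\Sigma_{E_\infty}$. By Lemma \ref{basic}(b), the set $Y\setminus\overline\Gamma$ is $\cH^{N-1}$-null, and by Lemma \ref{Y}(b) it is empty. This proves the claim.

In the acute case, Lemma \ref{Y}(a) with $h=-\sigma$ also applies at points of $\partial\Gamma$, since \eqref{E} holds there and $-\nabla\sigma$ points inward. So $Y$ is empty. Hence $|x-y|\ge c\lambda$ for all pairs, and this case is finished.

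\smallskip
{\it Step 3. A weight near the interface.} Let $\sigma_\Upsilon$ be the signed distance to a $C^2$ prolongation of $\Upsilon$ near $\partial\Gamma$, positive on the side of $\Om$. We apply Proposition \ref{comp} with
\[
\vfi_t=t\Phi,\qquad\Phi=\delta+k_1\sigma_\Upsilon\delta+k_2\delta^2,\qquad V=\{\delta<\delta_0\},\qquad t_0=\theta\lambda .
\]
We choose, in this order, $k_1$ large, $k_2$ large, $\delta_0$ small and a new small $\theta$. Near $\overline V$ we have $\delta/2\le\Phi\le2\delta$. For a close pair, $\delta(x)$ and $\delta(y)$ are positive, their ratio is close to $1$, and $d$ is comparable to $t\delta(x)$. Hypothesis (i) follows from Steps 1 and 2.

On $\Upsilon^\circ$ near $\partial\Gamma$ we have $|\nabla\delta\cdot\nu|\le C\delta$. So $\nabla\Phi\cdot\nu\le(C-k_1)\delta+Ck_2\delta^2\le-k_1\delta/2$. If $y\in\Upsilon^\circ$, then also $e\cdot\nu(y)\le Cd$. Hence $q\cdot\nu(y)\le t\delta(y)(C-k_1/5)<0$, where $C$ is independent of $k_1,k_2$. The same holds for $-p$, which gives (ii).

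It remains to check (iii). Near $\partial\Gamma$, the nearest point projection $\pi$ onto $\partial\Gamma$ is $C^1$, and $D\pi$ differs by $O(\delta)$ from the projection onto the tangent space. Moreover,
\[
\delta\nabla\delta=\mathrm{id}-\pi,\qquad\delta D^2\delta=I-D\pi-\nabla\delta\otimes\nabla\delta .
\]
Let $\Pi$ be the affine tangent space of $\partial\Gamma$ at $\pi(x)$, and let $\varrho=\dist(\cdot,\Pi)$. Comparing these formulas with those for $\varrho$, we find that $|D^2(\delta-\varrho)|\le C$ in $B(x,\delta(x)/2)$. They also show that $|D^2(\sigma_\Upsilon\delta)|\le C$ and that $\Delta_n(\delta^2)\ge1$ for all $n\ne0$.

Write $\varrho_x=\varrho(x)=\delta(x)$ and $g_x=\nabla\varrho(x)$, and define $\varrho_y=\varrho(y)$ and $g_y$ in the same way. We have $D^2\varrho(x)=n_0\otimes n_0/\varrho_x$, where $n_0$ is a unit vector orthogonal to $\Pi$ and to $g_x$. Let $\omega=|P_pn_0|$. For large $k_2$,
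\begin{equation}\label{gain}
\Delta_p\vfi(x)\ge t\Big(\frac{\omega^2}{\varrho_x}+1\Big),
\end{equation}
and the same argument at $y$ gives $\Delta_q\vfi(y)\ge t$.

We now estimate $\cD\vfi$; from here on $C$ may depend on $k_1,k_2$. Let $e^\Pi$ be the component of $e$ parallel to $\Pi$. The part of $p$ orthogonal to $n_0$ has length $\omega|p|$, and $p=e-\frac d{2\varrho_x}g_x+O(d)$. Therefore
\[
|e^\Pi|+\Big|e\cdot g_x-\frac d{2\varrho_x}\Big|\le C(\omega+d).
\]
Expanding $\varrho_y^2=|\varrho_xg_x-d(e-e^\Pi)|^2$, we get
\[
\varrho_x^2-\varrho_y^2=2d\varrho_x\Big(e\cdot g_x-\frac d{2\varrho_x}\Big)+d^2|e^\Pi|^2 .
\]
So the vector $w=(\varrho_x-\varrho_y)g_y+de^\Pi$ satisfies $|w|\le Cd(\omega+d)$. Clearly also $|w|\le2d$. Put $\xi=g_x-g_y$. Then $de=\varrho_x\xi+w$, hence $\big|\varrho_x|\xi|-d\big|\le|w|$ and $\varrho_x|\xi|\le3d$. Formula \eqref{defect} gives $2\cD\varrho=\varrho_x|\xi|^2e-d\xi$, that is,
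\[
2d\,\cD\varrho=(\varrho_x^2|\xi|^2-d^2)\xi+\varrho_x|\xi|^2w .
\]
It follows that $|\cD\varrho|\le4|\xi||w|\le Ctd(\omega+d)$. Since $|\cD(\Phi-\varrho)|\le Cd^2$, we arrive at
\[
20d^{-3}|\cD\vfi|^2\le Ct^2\Big(\frac{t^2\omega^2}d+d\Big)\le Ct^3\Big(\frac{\omega^2}{\varrho_x}+\varrho_x\Big).
\]
For small $\theta$ this is less than the right side of \eqref{gain}, so (iii) holds.

Proposition \ref{comp} gives $|x-y|^2\ge\theta^2\lambda^2\Phi(x)\Phi(y)$ for $x\in K_A\cap V$ and $y\in K_E$ with $|x-y|\le\delta(x)/2$. Together with Step 2, this proves \eqref{sep}. \qed

\section{Explicit examples: sharpness of the results}\label{s:ex}

\subsection{The logarithmic threshold}

\begin{proposition}
Let $N\ge3$. There are $\Om$, $\Gamma$ and a bounded $f$ as in Theorem \ref{main}, and a point of $\Upsilon^\circ$ which satisfies \eqref{L} with some finite $\eta$, such that every solution is discontinuous at this point. In particular, $C^1$ regularity of the free boundary does not imply continuity up to it.
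\end{proposition}

\begin{proof}
Let $R=|(x_2,x_3)|$, $r=|(x_1,x_2)|$ and $S=\sqrt{x_3^2+x_2^4}$. We define
\[
g(x_2,x_3)=\frac{20R-40S}{L(R)},\qquad W(x_1,x_2)=\frac{x_1}{L(r)}-\frac{3r}{L(r)^2},
\]
with $g(0)=W(0)=0$. We have $|\nabla g|\le C/L(R)$ and $|D^2g|\le C/R^2$. Take two points at a small distance $h$. If one of them has $R\le h^{1/4}$, we use the first bound; otherwise we use the second one. In both cases the gradients differ by at most $C/L(h)$, so \eqref{L} holds. For small $\rho$ we set
\[
\Om=B(0,\rho)\cap\{x_1>g\},\qquad\Gamma=\partial B(0,\rho)\cap\{x_1>g\}.
\]
After rescaling, $\Om$ is a $C^1$-small perturbation of a half-ball. So Theorem \ref{main} applies.

Direct differentiation gives, as $r\to0$,
\[
|\nabla W|=\frac{1+o(1)}{L(r)},\qquad|D^2W|\le\frac C{rL(r)^2},\qquad\Delta W=\frac{2x_1/r-3+o(1)}{rL(r)^2}.
\]
Hence $\psi=x_3-W$ satisfies $\Delta_{\nabla\psi}\psi\ge-\Delta W-|\nabla W|^2|D^2W|>0$ outside the $\cH^{N-1}$-null set $\{r=0\}$.

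Next, we claim that
\begin{equation}\label{Wlow}
W>\tfrac12(3x_2^2-|x_3|)\qquad\text{in }\overline\Om\setminus\{x_1=x_2=x_3=0\}.
\end{equation}
Let $\tilde x_1=x_1+40S/L(R)$ and $\tilde r=|(\tilde x_1,x_2)|$. Then $\tilde x_1>0$ and $\tilde x_1\ge20R/L(R)$. Since $\tilde r\le\sqrt2\max\{\tilde x_1,R\}$, we have $3\tilde r/L(\tilde r)\le\tilde x_1/2$. Thus $W(\tilde x_1,x_2)\ge\tilde x_1/(2L(\tilde r))$. This number is positive, and for $x_2\ne0$ it is at least $10|x_2|/L(|x_2|)^2$. So it exceeds $2x_2^2$. Now \eqref{Wlow} follows, because $W$ is $1$-Lipschitz and $\tilde x_1-x_1\le(|x_3|+x_2^2)/2$.

By \eqref{Wlow}, we have $x_3>x_2^2$ on $\Upsilon\cap\{\psi>0\}$. On this set $\partial_3g\le(20-40/\sqrt2+o(1))/L(R)$ and $r\le2R$. So $\nabla\psi\cdot\nu$ has there the sign of
\[
\partial_1W-\partial_2W\,\partial_2g+\partial_3g\le\frac{21-40/\sqrt2+o(1)}{L(R)}<0 .
\]

Again by \eqref{Wlow}, the relatively closed sets $\Gamma\cap\{x_3\ge W\}$ and $\Gamma\cap\{-x_3\ge W\}$ are disjoint. Choose $f\in C(\Gamma;[-1,1])$ equal to $1$ on the first one and to $-1$ on the second one. Lemma \ref{bar}, with $A=\{u<1\}$ and $\zeta=\psi_+$, shows that $u\ge1$ in $\Om\cap\{x_3>W\}$. In the same way, $u\le-1$ in $\Om\cap\{-x_3>W\}$. For small $t>0$, the points $te_3$ and $-te_3$ belong to these two open sets. So $u$ is discontinuous at $0$.
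\end{proof}

\subsection{The singularity at the interface}
The next statement extends the discontinuity found in \cite[Theorem 3.2(1)]{GRS} to all dimensions. It also shows that both bounds in \eqref{weak} are sharp.

\begin{proposition}
Assume {\rm(H)} and $\vartheta>\pi/2$ on $\partial\Gamma$. Let $u$ be a solution for $f=\tau|_\Gamma\in C^2(\overline\Gamma)$. Then $u$ is discontinuous at every point of $\partial\Gamma$, and $|\{|\nabla u|>k\}|\ge ck^{-2}$ for all large $k$. In particular, $u\notin W^{1,2}(\Om)$.
\end{proposition}

\begin{proof}
Let $A_t=\{u<t\}$ for $t>0$. Comparison with the empty set and \eqref{poinc} give $|A_t|\le C\cH^{N-1}(\{f<t\})\to0$ as $t\downarrow0$. By Lemma \ref{basic}(a), and since $u=f>0$ on $\Gamma$, we have $\bigcap_{t>0}K_{A_t}\subset\partial\Gamma$. So, for small $t$, the set $K_{A_t}$ lies in any prescribed neighborhood of $\partial\Gamma$.

Let $\nu_\Upsilon$ be the outer normal of $\Upsilon$. Since $\pi/2<\vartheta<2\pi$, each normal plane of $\partial\Gamma$ contains a vector $\xi$ with
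\[
\xi\cdot\mu_\Upsilon>0,\qquad\xi\cdot\nu_\Upsilon<0,\qquad\xi\cdot\mu_\Gamma<0 .
\]
These conditions are open and convex. As for $\tau$, we get a $C^2$ function $\psi_0$ which vanishes on $\partial\Gamma$ and whose gradient satisfies them. Let $\psi=\psi_0+k_0\delta^2$ with $k_0$ large. Near $\partial\Gamma$ we have $\Delta_{\nabla\psi}\psi>0$, while $\psi<0$ on $\Gamma$ and $\psi>0>\nabla\psi\cdot\nu$ on $\Upsilon^\circ$. Fix a small $t$. Lemma \ref{bar} with $\zeta=\psi_+$ shows that $K_{A_t}\cap\Upsilon^\circ=\emptyset$. Thus $u\ge t$ on $\Upsilon^\circ$, whereas $f$ tends to $0$ at $\partial\Gamma$.

In a chart which straightens $\partial\Gamma$, each small circle around $\partial\Gamma$ in a normal plane contains an arc in $\Om$ from $\Gamma$ to $\Upsilon^\circ$. Along it $u$ changes by at least $t/2$. Hence the integral of $|\nabla u|$ over $\Om\cap\{r<\delta<Cr\}$ is at least $cr$ for all small $r$. This set has measure at most $Cr^2$, and on it $|\nabla u|\le C/r$ by \eqref{weak}. Therefore $|\{|\nabla u|>c'/r\}|\ge c'r^2$ for some $c'>0$.
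\end{proof}

\subsection{The exponent and the exterior ball condition}
Let $N=2$ and $E=\{u>t\}$. By Lemma \ref{basic}, $\Sigma_E\cap\Om$ is a union of segments with ends on $\partial\Om$, and each of them has an end on $\Gamma$. All ends on $\Gamma$ belong to $f^{-1}(t)$. This determines the level lines in the following two examples.

First, we adapt an example from \cite{SWZ}. Let $\Om$ be the unit disc, $\Gamma$ the upper half-circle and $f=|x_1|^\alpha$. For small $t>0$, the chord joining the two points of $f^{-1}(t)$ is shorter than their distance to $\Upsilon$. So it is the whole level line, and $u(0,x_2)=(1-x_2^2)^{\alpha/2}$ for $x_2$ near $1$. The exponent in \eqref{holder} cannot be raised.

Second, let $0<\gamma<1$ and $z=(0,1)$. Choose a simply connected $\Om$, with boundary smooth outside the origin, such that
\[
\Om\cap B(z,2)=B(z,2)\cap B((0,-9),10)\cap\{x_2>-|x_1|^{1+\gamma}\}.
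\]
We arrange that the arc $\Gamma=\partial B((0,-9),10)\cap\{|x_1|<3,\ x_2>0\}$ lies in $\partial\Om$, and we take $f=x_1$. For small $|t|$, each segment of $\Sigma_E\cap\Om$ joins the single point $f^{-1}(t)$ to $\Upsilon$. The shortest such segment is unique, it is normal to the graph $x_2=-|x_1|^{1+\gamma}$, and it bounds an admissible set. So it is the level line. Following the normal from $(\xi,-\xi^{1+\gamma})$ to $\Gamma$, we find
\[
u(0)=0,\qquad u(\xi,-\xi^{1+\gamma})=(1+\gamma+o(1))\,\xi^\gamma\quad\text{as }\xi\downarrow0 .
\]
The datum is smooth, $\partial\Om$ is of class $C^{1,\gamma}$, and (H) holds except for condition \eqref{E} at the origin. Nevertheless, \eqref{holder} fails for every $\alpha>2\gamma$.

\end{document}
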